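\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\itm}[1]{\medskip\noindent{\bf #1}.}

\title[Groupoid morphisms with non-amenable kernel]{Fell bundles from groupoid morphisms with non-amenable kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For an open surjective morphism $\pi:G\to H$ of \'etale groupoids with amenable kernel, Deaconu, Kumjian and Ramazan realized $C^*_r(G)$ as the reduced C*-algebra of a continuous Fell bundle over $H$. We replace amenability by a weaker condition on the individual fibers of the kernel, called spectral shadowing. This condition is optimal: the construction can fail as soon as any other second countable \'etale groupoid is admitted as a fiber. It is strictly weaker than equality of the full and reduced C*-algebras. It holds for the action of $SL_2(\Z[1/p])$ on the $p$-adic projective line, and for some finitely generated groups containing non-abelian free groups.
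\end{abstract}

\maketitle

\S 1. INTRODUCTION

\bigskip

In \cite[Theorem 3.4]{DKR}, Deaconu, Kumjian and Ramazan start from an open surjective morphism $\pi:G\to H$ of \'etale groupoids whose kernel $K=\pi^{-1}(H^0)$ is amenable. They obtain a Fell bundle $E$ over $H$ with $C^*_r(G)\cong C^*_r(E)$, and deduce a Morita equivalence with a crossed product by $H$. The norm of their bundle is continuous, and its fiber over a unit $x$ is $C^*_r(K(x))$, where $K(x)=\pi^{-1}(x)$.

Later work does not require these two features. Buss and Meyer \cite{BM} decompose full C*-algebras along fibrations of locally compact groupoids, and LaLonde \cite{La} adapts their construction to the reduced algebras of certain extensions. Buss, Exel and Meyer \cite{BEM} obtain a reduced decomposition over an inverse semigroup, with no amenability, when the kernel is closed. What amenability provides, then, is a continuous bundle with the expected fibers. By the work of Landsman and Ramazan \cite[\S5]{LR}, it suffices for this that $C^*(K(x))=C^*_r(K(x))$ for all $x$, a property which Willett \cite{Wi} showed to be weaker than amenability. This is the best general condition on the fibers that we know of in the literature. Inner exactness of $K$ also suffices (see \cite[\S5]{AD}), but it cannot be read off from the fibers: in the examples of Higson, Lafforgue and Skandalis \cite{HLS} the fibers are exact groups and continuity fails.

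In this paper we determine exactly which fibers can be allowed. We define pseudo-orbits of an \'etale groupoid $L$, and say that $L$ has {\em spectral shadowing} if the norms of convolution operators on its pseudo-orbits are asymptotically bounded by their reduced norms. When all the $K(x)$ have this property, we obtain the continuous Fell bundle, the isomorphism and a Morita equivalence with a crossed product (Theorem 3.2). The last point needs a separate argument, since the bundle is not always saturated.

The converse is Theorem 4.3. Any second countable $L$ without spectral shadowing occurs as a fiber, together with groupoids that do have it, of a morphism for which the construction fails. The main step is a Baire category argument, which provides enough groupoids with spectral shadowing to imitate an arbitrary pseudo-orbit. We also give an open surjective morphism for which $C^*_r(G)$ is not even abstractly isomorphic to the algebra of a continuous Fell bundle over $H$.

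For linear groups, spectral shadowing is the same as amenability, so one might expect it always to amount to $C^*(L)=C^*_r(L)$. The last two sections show that it does not, first for subshifts of finite type and then for finitely generated groups.

\bigskip

\S 2. PSEUDO-ORBITS OF \'ETALE GROUPOIDS

\bigskip

\'Etale groupoids are locally compact and Hausdorff, and morphisms are continuous. Fell bundles are those of \cite[Definition 2.1]{DKR}, so their norm is continuous. For $u\in L^0$ and $f\in C_c(L)$, let $\lambda_u(f)$ be the operator on $\ell^2(L_u)$, $L_u=s^{-1}(u)$, with matrix $(f(ab^{-1}))_{a,b}$. Then $\|f\|_r=\sup_u\|\lambda_u(f)\|$. The function $u\mapsto\|\lambda_u(f)\|$ is lower semicontinuous, because a finite submatrix extends continuously to nearby units along bisections. We write $L^+=L\cup\{\infty\}$ for the one-point compactification, with $\infty^{-1}=\infty$ and $f(\infty)=0$.

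\itm{2.1 Definition} Let $L$ be an \'etale groupoid. A {\em labeling} of a groupoid $M$ is a map $c:M\to L^+$ such that
\[c(m^{-1})=c(m)^{-1},\qquad c(M^0)\subset L^0\cup\{\infty\},\qquad c^{-1}(L^0)\subset M^0.\]
For a net of labelings $c_i:M_i\to L^+$ and $S\subset L$, put $[S]_i=c_i^{-1}(S)$. The net is {\em coherent} if, for all compact $C,D\subset L$ and open $W\subset L$,
\begin{itemize}
\item[(P1)] if $CD\subset W$, then eventually $[C]_i[D]_i\subset[W]_i$;
\item[(P2)] if $C\subset s(W)$, then eventually $[C]_i\subset s([W]_i)$.
\end{itemize}
A {\em pseudo-orbit} of $L$ is a coherent net of labelings of pair groupoids $\Om_i\times\Om_i$, where the $\Om_i$ are sets. In this case we regard $f\circ c_i$ as a matrix acting on $\ell^2(\Om_i)$. We say that $L$ has {\em spectral shadowing} if
\[\limsup_i\|f\circ c_i\|\le\|f\|_r\]
for every pseudo-orbit and every $f\in C_c(L)$.

The model is a true orbit, $\Om=L_u$ with $c(a,b)=ab^{-1}$, for which $f\circ c=\lambda_u(f)$.

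\itm{2.2 Facts} (a) By local compactness, (P1) and (P2) are equivalent to the following statements, required along every subnet.
\begin{itemize}
\item[(P1$'$)] If $m_i,n_i$ are composable, $c_i(m_i)\to k\in L$ and $c_i(n_i)\to l\in L$, then $kl$ is defined and $c_i(m_in_i)\to kl$.
\item[(P2$'$)] If $u_i\in M_i^0$ and $c_i(u_i)\to s(l)$, then along a further subnet there are $m_i$ with $s(m_i)=u_i$ and $c_i(m_i)\to l$.
\end{itemize}

(b) If $C$ is a compact bisection, then (P1), applied to $CC^{-1}\subset L^0$ and $C^{-1}C\subset L^0$, shows that $[C]_i$ is eventually a bisection. Suppose that $c_i$ is a pseudo-orbit and that $C$ is covered by $N$ compact bisections. Then $[C]_i$ eventually has at most $N$ elements in each row and column, and $\|f\circ c_i\|\le N\|f\|_\infty$ for $f$ supported in $C$. It therefore suffices to test spectral shadowing on a set of functions which is dense for uniform convergence with supports in a fixed compact set.

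(c) Call two nets of maps $c_i,c_i'$ into a compact space {\em close} if every neighborhood of the diagonal eventually contains all pairs $(c_i(m),c_i'(m))$. By (a), a net of labelings $c_i'$ which is close to a pseudo-orbit $c_i$ is a pseudo-orbit. By (b), $\|f\circ c_i-f\circ c'_i\|\to0$.

(d) If $L$ is second countable, countably many of the inclusions in (P1) and (P2) imply all the others: use finite unions of relatively compact basic open sets, and their closures. So in this case it suffices to test spectral shadowing on sequences.

\itm{2.3 Proposition} For every pseudo-orbit, $f\mapsto\limsup_i\|f\circ c_i\|$ is a C*-seminorm on $C_c(L)$. Hence $L$ has spectral shadowing if $C^*(L)=C^*_r(L)$, and in particular if $L$ is amenable.

{\em Proof}. The maps $f\mapsto f\circ c_i$ are linear and preserve adjoints. It is enough to show that
\[\Delta_i=(f\circ c_i)(f'\circ c_i)-(f*f')\circ c_i\]
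tends to zero when the supports $C,D$ of $f,f'$ lie in open bisections. Eventually $\Delta_i$ has at most two nonzero entries in each row and column. So suppose that $|\Delta_i(a_i,e_i)|\ge\varepsilon$ along a subnet.

We claim that, along a further subnet, there are $b_i$ with $c_i(a_i,b_i)\in C$ and $c_i(b_i,e_i)\in D$. Otherwise the first term of $\Delta_i(a_i,e_i)$ eventually vanishes, and we may assume that $c_i(a_i,e_i)\to kl$ with $f(k)f'(l)\neq0$. Then $c_i(e_i,e_i)\to s(l)$ by (P1$'$). By (P2$'$) we find $b_i$ with $c_i(b_i,e_i)\to l$, and then $c_i(a_i,b_i)\to k$. These $b_i$ are eventually as claimed.

We may now assume that $c_i(a_i,b_i)\to k\in C$ and $c_i(b_i,e_i)\to l\in D$. Both terms of $\Delta_i(a_i,e_i)$ tend to $f(k)f'(l)$, a contradiction. The last assertion holds because the full norm dominates every C*-seminorm on $C_c(L)$, and equals the reduced norm when $L$ is amenable (see \cite{Si}). $\Box$

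\itm{2.4 Lemma} Let $\Gamma$ be a free or a finitely presented group. Let $B_w$, $w\in\Gamma$, be compact open bisections of $L$ with $B_1=L^0$ and $B_vB_w=B_{vw}$. Given a pseudo-orbit, put $\Om_i'=\{a\in\Om_i\mid c_i(a,a)\ne\infty\}$. There are actions of $\Gamma$ on the sets $\Om_i'$ such that, for each $w\in\Gamma$, eventually
\[[B_w]_i=\{(wa,a)\mid a\in\Om_i'\}.\]

{\em Proof}. The set $[B_1]_i$ is the diagonal of $\Om_i'$, and $B_w^{-1}=B_{w^{-1}}$. For fixed $v,w$ we eventually have $[B_v]_i[B_w]_i\subset[B_{vw}]_i$ and $[B_1]_i\subset s([B_w]_i)$. Applying this to $w$ and $w^{-1}$, we see that $[B_w]_i$ is eventually the graph of a permutation $\sigma_i(w)$ of $\Om_i'$. It follows that eventually $\sigma_i(v)\sigma_i(w)=\sigma_i(vw)$.

If $\Gamma$ is free, let each generator $w$ act by $\sigma_i(w)$ when this is defined, and trivially otherwise. If $\Gamma$ is finitely presented, the permutations attached to the generators eventually satisfy all the defining relations; for the remaining $i$ use the trivial action. $\Box$

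\itm{2.5 Example} Let $\Gamma$ be a group which is locally embeddable in amenable groups. This means that for every finite symmetric set $F\ni1$ there is an injective map $\theta$ from $F$ to an amenable group $Q$, with $\theta(vw)=\theta(v)\theta(w)$ whenever $v,w,vw\in F$. Put $\Om_F=Q$ and $c_F(\theta(w)a,a)=w$, and label all other pairs by $\infty$. As $F$ increases, this is a pseudo-orbit of $\Gamma$. We have $\|f\circ c_F\|=1$ for every probability measure $f$ on $F$. By Kesten's theorem, $\Gamma$ has spectral shadowing if and only if it is amenable. This applies to all residually finite groups and, by Mal'cev's theorem, to all linear groups.

\bigskip

\S 3. THE FELL BUNDLE OF AN OPEN MORPHISM

\bigskip

For a morphism $\pi:G\to H$ and $f\in C_c(G)$, we write $f_h$ for the restriction of $f$ to $\pi^{-1}(h)$. An empty fiber has the zero algebra.

\itm{3.1 Lemma} Let $\pi:K\to X$ be an open morphism from an \'etale groupoid to a locally compact space, and let $f\in C_c(K)$. Then $y\mapsto\|f_y\|_r$ is lower semicontinuous. It is continuous at every $x$ for which $K(x)$ has spectral shadowing.

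{\em Proof}. The first assertion, which is in \cite{LR}, holds because $\{y\mid\|f_y\|_r>\kappa\}$ is the image of the open set $\{u\mid\|\lambda_u(f)\|>\kappa\}$ for $\kappa\ge0$.

Let $L=K(x)$, so that $L^+$ is closed in $K^+$. If continuity fails at $x$, there are $y_i\to x$ and $u_i\in K(y_i)^0$ with $\|\lambda_{u_i}(f)\|>\kappa>\|f_x\|_r$. Put $\Om_i=K_{u_i}$ and $q_i(a,b)=ab^{-1}\in K(y_i)$.

Since $K^0$ is open and closed in $K$, a net of units of the $K(y_i)$ can accumulate in $K^+$ only at points of $L^0\cup\{\infty\}$, and a net of non-units only at points of $L^+\setminus L^0$. By compactness, after passing to a subnet, we can choose labelings $c_i:\Om_i\times\Om_i\to L^+$ which are close to $q_i$ as maps into $K^+$. (Choose the value at one of $(a,b)$ and $(b,a)$, and invert it for the other.)

The maps $q_i$ satisfy (P1$'$) because the multiplication of $K$ is continuous. They also satisfy (P2$'$). Indeed, if $r(b_i)\to s(l)$, a bisection through $l$ gives $l_i\to l$ with $s(l_i)=r(b_i)$, and $q_i(l_ib_i,b_i)=l_i$. Close nets have the same limits, so $c_i$ is a pseudo-orbit of $L$. As in 2.2(c),
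\[\|f_x\circ c_i-\lambda_{u_i}(f)\|=\|f\circ c_i-f\circ q_i\|\to0.\]
Thus $L$ does not have spectral shadowing. $\Box$

\itm{3.2 Theorem} Let $\pi:G\to H$ be an open morphism of \'etale groupoids such that $K(x)=\pi^{-1}(x)$ has spectral shadowing for every $x\in H^0$.
\begin{itemize}
\item[(i)] There is a Fell bundle $E=E(\pi)$ over $H$ in which $E_h$ is a completion of $C_c(\pi^{-1}(h))$ and $E_x=C^*_r(K(x))$ for $x\in H^0$. The map $f\mapsto(h\mapsto f_h)$ extends to a $C_0(H^0)$-linear isomorphism $C^*_r(G)\cong C^*_r(E)$.
\item[(ii)] There is an action of $H$ on a continuous C*-bundle $\cA$ over $H^0$ such that $C^*_r(G)$ is strongly Morita equivalent to $C^*_r(H\ltimes\cA)$.
\end{itemize}

{\em Proof}. The kernel $K=\pi^{-1}(H^0)$ is open and closed in $G$. By Lemma 3.1,
\[x\mapsto\|f_x\|_r\ \text{ is continuous on } H^0\text{ for every } f\in C_c(K).\tag{$*$}\]
This is all that we shall use. From here the proof of (i) follows \cite{DKR}.

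(i) Extend $\xi\in C_c(\pi^{-1}(h))$ by zero to $G$. The matrices $\lambda_u(\xi)$ still make sense, and they define an element of the C*-algebra $\prod_{u}B(\ell^2(G_u))$. Let $E_h$ be the closure of $C_c(\pi^{-1}(h))$ in this algebra. If $h=x$ is a unit, then $\lambda_u(\xi)$ is block diagonal for the partition of $G_u$ into the sets $K_{r(a)}a$, and the blocks are regular representations of $K$. Hence $E_x=C^*_r(K(x))$.

By Tietze's theorem, every $\xi\in C_c(\pi^{-1}(h))$ equals $f_h$ for some $f\in C_c(G)$ supported over a given open bisection containing $h$. If $f,f'$ are supported over open bisections $U,U'$, then
\[f_h*f'_{h'}=(f*f')_{hh'},\qquad (f_h)^*=(f^*)_{h^{-1}}\tag{1}\]
for composable $h\in U$, $h'\in U'$. So $E_hE_{h'}\subset E_{hh'}$ and $E_h^*=E_{h^{-1}}$. The algebraic, norm and positivity axioms are inherited from the ambient C*-algebra.

For such an $f$, the function $\|f_h\|^2=\|(f^**f)_{s(h)}\|$ is continuous on $U$ by $(*)$. Multiplying by cutoff functions pulled back from $H$, we see that $h\mapsto\|f_h\|$ is continuous for all $f\in C_c(G)$. By \cite[II.13.18]{FD}, there is a unique Banach bundle topology on $E$ for which the sections $\psi(f):h\mapsto f_h$ are continuous. The operations are continuous by (1).

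By (1) and partitions of unity, $\psi:C_c(G)\to C_c(E)$ is a $*$-homomorphism whose range is dense in the inductive limit topology. Let $\Phi:C^*_r(G)\to C^*_r(K)$ be the conditional expectation given by restriction. It is faithful, because the faithful expectation onto $C_0(G^0)$ factors through it. Now $\psi$ identifies $C^*_r(K)$ with $C_0(E|_{H^0})$, and the Hilbert module of $\Phi$ with $L^2(E)$, and it intertwines the left multiplications. The algebra $C^*_r(G)$ acts faithfully on the first module, and $C^*_r(E)$ is defined by its action on the second. This proves (i).

(ii) Consider the \'etale groupoid
\[\tilde G=\{(h,g,h')\in H\times G\times H\mid s(h)=\pi(r(g)),\ s(h')=\pi(s(g))\}\]
with product $(h,g,h')(h',g',h'')=(h,gg',h'')$. Its units are the triples $(h,u,h)$ with $u\in G^0$. Those with $h\in H^0$ form an open and closed set which meets every orbit, and the reduction to this set is $G$. Thus $C^*_r(G)$ is a full corner of $C^*_r(\tilde G)$. The formula $\tilde\pi(h,g,h')=h\pi(g)h'^{-1}$ defines an open morphism $\tilde G\to H$ with kernel
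\[\tilde K=\{(h,g,h')\mid h'=h\pi(g)\}.\]

We check $(*)$ for $\tilde\pi$. For an open bisection $U\subset H$, let $O_U$ be the set of units $(h,u,h)$ with $h\in U$. The reduction of $\tilde K$ to $O_U$ is
\[\{(h,k,h)\mid h\in U,\ k\in K(s(h))\}\cong\pi^{-1}(s(U)).\]
Let $\varphi\in C_c(O_U)$ and $a\in C^*_r(\tilde K)$, and write $a_y$ for the image of $a$ in $C^*_r(\tilde K(y))$. By $(*)$ for $\pi$, the function $y\mapsto\|(a\varphi)_y\|^2=\|(\bar\varphi a^*a\varphi)_y\|$ is continuous. Finite sums of such functions $\varphi$ contain an approximate unit of $C^*_r(\tilde K)$. Hence $a_x=0$ implies that $\|a_y\|\to0$ as $y\to x$. Taking $a=(f^**f-\|f_x\|_r^2)_+$, with $f\in C_c(\tilde K)$, gives upper semicontinuity of $\|f_y\|_r$ at $x$. Lower semicontinuity is in Lemma 3.1.

So the proof of (i) applies to $\tilde\pi$. Let $\cA$ be the restriction of $E(\tilde\pi)$ to $H^0$. The groupoid $H$ acts on $\tilde K$ by $h_0\cdot(h,g,h')=(h_0h,g,h_0h')$. This gives isomorphisms $\alpha_{h_0}:\cA_{s(h_0)}\to\cA_{r(h_0)}$. The action is continuous, because translation by an open bisection preserves continuous compactly supported functions. The map
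\[((h,g,h'),h_0)\mapsto(h,g,h_0^{-1}h'),\qquad r(h_0)=r(h),\]
is an isomorphism of the semi-direct product $\tilde K\rtimes H$ onto $\tilde G$, and it turns $\tilde\pi$ into the projection onto $H$. It therefore identifies $E(\tilde\pi)$ with the semi-direct product bundle $H\ltimes\cA$, whose product is $(a,h)(b,h')=(a\alpha_h(b),hh')$. The identification is isometric because $\|e\|^2=\|ee^*\|$. Hence $C^*_r(\tilde G)\cong C^*_r(H\ltimes\cA)$. $\Box$

\itm{3.3 Remark} The fibers of an amenable kernel are amenable, so the hypothesis of \cite[Theorem 3.4]{DKR} implies ours. When $E$ is saturated, \cite[4.5]{K} allows one to take $\cA=\mathcal K(V)$ with $V_x=\bigoplus_{s(h)=x}E_h$, as is done in \cite{DKR}.

It is asserted there that $E$ is always saturated, but this is not so. Let $G$ be the disjoint union of $H=\Z/2$ and a point, and let $\pi$ be the identity on $H$. Then $\mathcal K(V)=M_2\oplus\C$. Every crossed product of this algebra by $\Z/2$ has four simple summands, whereas $C^*_r(G)=\C^3$. This is why we used the skew product $\tilde K$. For non-saturated Fell bundles over groups, compare \cite{ABF}.

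\bigskip

\S 4. NECESSITY OF SPECTRAL SHADOWING

\bigskip

Let $\F$ be the free group on $t_1,t_2,\dots$, and let $\cG\subset2^{\F}$ be the set of all cosets of subgroups of $\F$. The condition $AA^{-1}A\subset A$ shows that $\cG\cup\{\emptyset\}$ is closed, and we identify it with $\cG^+$. Under the product of sets, $\cG$ is a second countable \'etale groupoid. Its units are the subgroups, with $s(w\La)=\La$ and $r(w\La)=w\La w^{-1}$. The sets $B_w=\{A\mid w\in A\}$ are compact open bisections with $B_vB_w=B_{vw}$.

Let $\mathcal I$ be the compact metrizable space of nonempty closed invariant subsets of $\cG^0$. A basic neighborhood of $Z$ consists of the sets having the same {\em traces} $\{\La\cap T\mid\La\in Z\}$ on a given finite set $T\subset\F$. Write $\cG_Z$ for the reduction to $Z$, and put $\|f\|_Z=\sup_{\La\in Z}\|\lambda_\La(f)\|$ for $f\in C_c(\cG)$. This is a lower semicontinuous function of $Z$. The groupoids $\cG_Z$ form the tautological family of Beckus, Bellissard and De Nittis \cite{BBN}.

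If $\F$ acts on a set $\Om$, put $q(a,b)=\{w\mid wb=a\}\in\cG^+$, and let $Z(\Om)$ be the closure of the set of stabilizers. Decomposing $\Om$ into orbits and using lower semicontinuity, we get $\|f\circ q\|=\|f\|_{Z(\Om)}$.

\itm{4.1 Lemma} The set of $Z\in\mathcal I$ for which $\cG_Z$ has spectral shadowing contains a dense $G_\delta$.

{\em Proof}. Let $\mathcal D$ be the countable set of functions $f:\cG^+\to\mathbb Q+i\mathbb Q$ such that $f(\emptyset)=0$ and $f(A)$ depends only on $A\cap T$, for some finite $T$. By Baire's theorem, the functions $Z\mapsto\|f\|_Z$, $f\in\mathcal D$, have a dense $G_\delta$ of common points of continuity. Let $Z$ be such a point, and let $c_i$ be a pseudo-orbit of $\cG_Z$.

Lemma 2.4 gives actions of $\F$ on the sets $\Om_i'$. Let $q_i$ be the corresponding maps, extended by $\emptyset$ to $\Om_i\times\Om_i$. The lemma says that, for each finite $T$, eventually
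\[c_i(a,b)\cap T=q_i(a,b)\cap T\quad\text{for all }a,b\in\Om_i.\]
Taking $a=b\in\Om'_i$ shows that $Z_i=Z\cup Z(\Om_i')$ converges to $Z$. For $f\in\mathcal D$ we eventually have
\[\|f\circ c_i\|=\|f\circ q_i\|\le\|f\|_{Z_i},\]
and the right side tends to $\|f\|_Z$. By 2.2(b), this proves spectral shadowing. $\Box$

\medskip

The next construction is modeled on that of \cite{HLS}. Put $X=\{0\}\cup\{1/n\mid n\ge1\}$.

\itm{4.2 Lemma} Let $L$ and $M_n$ be nonempty second countable \'etale groupoids, and let $c_n:M_n\to L^+$ be a coherent sequence of continuous labelings. Suppose that $[C]_n$ is compact for compact $C\subset L$, and that $[W]_n$ is eventually nonempty for nonempty open $W\subset L^0$. Then $K=L\sqcup\bigsqcup_nM_n$ has a second countable \'etale topology for which the map $\pi:K\to X$ with $K(0)=L$ and $K(1/n)=M_n$ is an open surjective morphism. If $c:K\to L^+$ is the identity on $L$ and $c_n$ on $M_n$, then $f\circ c\in C_c(K)$ for all $f\in C_c(L)$.

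{\em Proof}. Take as a base the open subsets of the $M_n$ and the sets $W\cup\bigcup_{n\ge N}[W]_n$, with $W\subset L$ open. Then $\pi$ and $c$ are continuous, and $k_i\to l\in L$ if and only if $\pi(k_i)\to0$ and $c(k_i)\to l$. The topology is Hausdorff and second countable.

Let $C\subset L$ be compact. A sequence in $c^{-1}(C)$ has a subsequence which either lies in one $[C]_n$, or has $\pi\to0$ and convergent labels. So $c^{-1}(C)$ is compact. This gives local compactness and the last assertion.

Inversion is continuous, and multiplication is continuous by (P1$'$). The unit space $c^{-1}(L^0)\cup\bigcup_nM_n^0$ is open, and $s$ is open by (P2). Hence $K$ is \'etale. The hypothesis on $[W]_n$ says that $\pi$ is open on $K^0$, so $\pi=\pi\circ s$ is open. $\Box$

\itm{4.3 Theorem} For a second countable \'etale groupoid $L$, the following are equivalent.
\begin{itemize}
\item[(a)] $L$ has spectral shadowing.
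\item[(b)] For every open morphism from an \'etale groupoid $K$ to a locally compact space, and every $f\in C_c(K)$, the function $y\mapsto\|f_y\|_r$ is continuous at each $x$ with $K(x)\cong L$.
\item[(c)] Let $\pi:G\to H$ be any open surjective morphism of \'etale groupoids such that each $K(x)$ has spectral shadowing or is isomorphic to $L$. Then there are a Fell bundle $E$ over $H$ and a $C_0(H^0)$-linear isomorphism $C^*_r(G)\cong C^*_r(E)$.
\end{itemize}

{\em Proof}. Lemma 3.1 and Theorem 3.2 show that (a) implies (b) and (c). Suppose that (a) fails. By 2.2(d) there are a pseudo-orbit $c_n$, $n\ge1$, and $f\in C_c(L)$ with $\liminf\|f\circ c_n\|>\kappa>\|f\|_r$.

{\em Step 1: reduction to finitely many labels.} Adjoin a disjoint copy of $L$ to each $\Om_n$. Label its pairs $(a,b)$ by $ab^{-1}$ when $s(a)=s(b)$, and label all other new pairs by $\infty$. The result is still a pseudo-orbit, and every unit of $L$ occurs as a label.

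By 2.2(b), we can choose symmetric compact sets $C_n$, eventually containing any given compact set, which grow so slowly that the rows of $[C_n]_n$ have bounded size for each $n$. Fix an inversion invariant metric on $L^+$. Replace the labels outside $C_n$ by $\infty$. Move the others by at most $1/n$ into a finite subset of $C_n$, sending units to units and non-units to non-units, and treating $(a,b)$ and $(b,a)$ together. The new sequence is close to the old one.

By 2.2(c), after discarding finitely many terms, we may assume the following. Each $c_n$ has finite range, the rows of $[L]_n$ have bounded size, and $\|f\circ c_n\|>\kappa$. Moreover $[W]_n$ is eventually nonempty for every nonempty open $W\subset L^0$.

{\em Step 2: passage to groupoids with spectral shadowing.} Fix $n$ and drop it from the notation. The edges of a graph of bounded degree can be partitioned into finitely many matchings. Hence $[L]$ is a finite union of sets
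\[\{(\sigma_ja,a)\mid a\in D_j\},\qquad 1\le j\le m,\]
where $\sigma_j$ is a permutation of $\Om$, $D_j\subset\Om$, and $c$ has a constant value $l_j$ on the $j$th set. Replace $\Om$ by two copies $\Om\times\Z/2$, with label $\infty$ between the copies. Let $\F$ act by
\[t_{2j-1}(a,\epsilon)=(\sigma_ja,\epsilon),\qquad
t_{2j}(a,\epsilon)=\begin{cases}(\sigma_ja,\epsilon)&\text{if }a\in D_j,\\(\sigma_ja,\epsilon+1)&\text{if }a\notin D_j,\end{cases}\]
the other generators acting trivially. Define $\rho:\cG^+\to L^+$ by $\rho(A)=l_j$ for the least $j\le m$ with $t_{2j-1},t_{2j}\in A$, and $\rho(A)=\infty$ if there is no such $j$. Then $\rho$ is locally constant, $\rho^{-1}(L)$ is a compact subset of $\cG$, and $c=\rho\circ q$. In particular $\|f\circ\rho\|_{Z(\Om)}>\kappa$.

Let $T=\{1,t_1^{\pm1},\dots,t_{2m}^{\pm1}\}$. By Lemma 4.1 and lower semicontinuity, there is $Z\in\mathcal I$ with the same traces as $Z(\Om)$ on the product set $T^3$, such that $\cG_Z$ has spectral shadowing and $\|f\circ\rho\|_Z>\kappa$. Each $\La\in Z$ agrees on $T^3$ with the stabilizer of some $a\in\Om$, and conversely. For such a pair,
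\[\rho(v\La w^{-1})=c(va,wa)\quad\text{for }v,w\in T,\tag{2}\]
and $v\in T$ lies in $\La$ if and only if $va=a$.

An arrow of $\rho^{-1}(L)$ with source $\La$ has the form $v\La$, and one with range $\La$ has the form $\La w^{-1}$, where $v,w\in T$. Likewise, $c(b,a)\neq\infty$ implies $b\in Ta$. So (2) shows that $\rho$ is a labeling of $\cG_Z$, with the same labels on units as $c$. It also shows that every inclusion in (P1) or (P2) which holds for $c$ holds for $\rho$. For (P1), the labels of $v\La$, $\La w^{-1}$ and their product are those of $(va,a)$, $(a,wa)$ and their product. For (P2), the same elements of $L$ label arrows with source $\La$ and arrows with source $(a,a)$.

{\em Step 3: the morphism.} For even $n$, let $M_n$ be the groupoid $\cG_Z$ of Step 2, with the labeling $\rho$. For odd $n$, let $M_n=L$, with the identity labeling. Lemma 4.2 gives an open surjective morphism $K\to X$ and $a=f\circ c\in C_c(K)$ such that
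\[\|a_{1/n}\|_r>\kappa\ \text{ for even }n,\qquad\|a_{1/n}\|_r=\|a_0\|_r=\|f\|_r<\kappa\ \text{ for odd }n.\]
So (b) fails. A Fell bundle $E$ over $X$ is a continuous C*-bundle. A $C(X)$-linear isomorphism $\Theta:C^*_r(K)\to C^*_r(E)$ would satisfy
\[\|\Theta(a)(1/n)\|=\|1_{\{1/n\}}a\|_r=\|a_{1/n}\|_r,\]
and this sequence would converge. So (c) fails too. $\Box$

\itm{4.4 Example} With no hypothesis on the kernel, there need not even be an abstract isomorphism $C^*_r(G)\cong C^*_r(E)$. Apply Lemma 4.2 to the free group $L=\F_2$. For odd $n$ take $M_n=\F_2$, and for even $n$ take the pair groupoids of finite quotients of $\F_2$, labeled as in Example 2.5. Let $H=\{0\}\cup\bigcup_nX_n\subset[0,1]$, where $X_n\subset(\frac1{n+1},\frac1n)$ is a compact interval for odd $n$ and a Cantor set for even $n$. Let $G=K\times_XH$, where $X_n$ lies over $1/n$. The projection $G\to H$ is an open surjective morphism.

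Let $P=\operatorname{Prim}C^*_r(G)$. The algebras $C^*_r(M_n)$ are simple (by Powers' theorem for odd $n$), so the part of $P$ over $X_n$ is an open set $P_n\cong X_n$. By lower semicontinuity, $\bigcup P_n$ is dense, and any sequence $z_n\in P_n$ converges to the kernel $J_0$ of the restriction to $C^*_r(G(0))$.

The states at $z_{2n}$ given by the constant unit vectors converge to the character $\chi(f)=\sum_{w\in\F_2}f_0(w)$. So $z_{2n}$ also converges to $J_1=\ker\chi$. Let $\mu$ be the average of the two generators and their inverses, which has reduced norm $\sqrt3/2$. The element $(\mu\circ c-0.9)_+$, pulled back to $G$, vanishes on the odd fibers but not under $\chi$. Hence $J_1$ belongs to the open set $O=P\setminus\overline{\bigcup_{n\text{ odd}}P_n}$.

Suppose that $C^*_r(G)\cong C^*_r(E)$ for a Fell bundle $E$ over the space $H$. By Lee's theorem \cite[Theorem 4]{Le}, there is a continuous open map $\phi:P\to H$. For odd $n$, the set $\phi(P_n)$ is compact, open and connected, so it is one of the intervals. These intervals shrink to $\phi(J_0)$, so $\phi(J_0)=0$. Hence $\phi(J_1)=\lim\phi(z_{2n})=0$. For even $n$, the points of $\phi(P_n)$ have arbitrarily small compact open neighborhoods, so $\phi(P_n)$ meets none of the intervals. By density, neither does $\phi(O)$. Since $0\in\phi(O)$, the set $\phi(O)$ is not open, a contradiction.

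\bigskip

\S 5. FIBERS FROM SUBSHIFTS OF FINITE TYPE

\bigskip

Let $S$ be a finite set, and let a group $\Gamma$ act on $S^\Gamma$ by $(wy)(g)=y(gw)$. A {\em subshift of finite type} is a set
\[Y=\{y\mid(wy)|_F\in\mathcal P\text{ for all }w\in\Gamma\},\]
where $F\subset\Gamma$ is finite and $\mathcal P\subset S^F$. The following proof uses the classical shadowing argument for such subshifts (see \cite{Wa}).

\itm{5.1 Theorem} Let $\Gamma$ be finitely presented, and let $Y\subset S^\Gamma$ be a subshift of finite type in which every point has an amenable stabilizer. Then $\Gamma\ltimes Y$ has spectral shadowing.

{\em Proof}. Given a pseudo-orbit, apply Lemma 2.4 with $B_w=\{w\}\times Y$. Put $\phi_i(a)=c_i(a,a)\in Y$ for $a\in\Om_i'$. Fix $w$, and write $c_i(wa,a)=(w,y_i(a))$ for large $i$. By (P1$'$) and compactness, the maps $y_i$ are close to $\phi_i$, and the maps $a\mapsto wy_i(a)$ are close to $a\mapsto\phi_i(wa)$.

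Define equivariant maps $\psi_i:\Om_i'\to S^\Gamma$ by $\psi_i(a)(w)=\phi_i(wa)(1)$. By the above, for each $w$ we eventually have $\psi_i(a)(w)=\phi_i(a)(w)$ for all $a$. So eventually $\psi_i(a)|_F\in\mathcal P$ for all $a$, and then $\psi_i(\Om_i')\subset Y$ by equivariance.

Let $f\in C_c(\Gamma\ltimes Y)$ be locally constant. For large $i$, the operator $f\circ c_i$ vanishes off $\ell^2(\Om_i')$ and is given there by
\[\delta_a\mapsto\sum_wf(w,\psi_i(a))\,\delta_{wa}.\]
Consider the orbit $\Gamma/\La$ of a point $a$, and put $y=\psi_i(a)$. The group $\La$ fixes $y$, so it is amenable. Choose almost invariant unit vectors $\xi_j\in\ell^2(\La)$ and coset representatives $g$. Define isometries $V_j:\ell^2(\Gamma/\La)\to\ell^2(\Gamma)$ by $V_j\delta_{g\La}=\delta_g*\xi_j$. Since
\[\lambda_y(f)(\delta_g*\xi_j)=\sum_wf(w,gy)\,\delta_{wg}*\xi_j,\]
the operators $\lambda_y(f)V_j-V_j(f\circ c_i)$ tend strongly to zero on $\ell^2(\Gamma/\La)$ as $j\to\infty$. Hence $\|f\circ c_i\|\le\|f\|_r$, and 2.2(b) completes the proof. $\Box$

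\itm{5.2 Corollary} Let $p$ be a prime. The groupoid $L=SL_2(\Z[1/p])\ltimes\mathbb P^1(\mathbb Q_p)$ has spectral shadowing, but its full and reduced C*-norms differ.

{\em Proof}. By \cite[II.1]{Se}, the group $\Gamma=SL_2(\Z[1/p])$ acts on the $(p+1)$-regular tree, whose space of ends is $\mathbb P^1(\mathbb Q_p)$. An edge $v_0v_1$ is a fundamental domain, and the stabilizers $\Gamma_0,\Gamma_1$ of its vertices are isomorphic to $SL_2(\Z)$. In particular $\Gamma$ is finitely presented. The stabilizers of ends are solvable.

For an end $\xi$, let $o_\xi(v)$ be the neighbor of $v$ in the direction of $\xi$. This identifies ends with the maps $o$ which choose a neighbor of each vertex so that, for every edge $vv'$, exactly one of $o(v)=v'$ and $o(v')=v$ holds. Encode $\xi$ by the function
\[y(g)=(y_0(g),y_1(g))=(o_{g\xi}(v_0),o_{g\xi}(v_1)),\qquad g\in\Gamma.\]
This coding is continuous and equivariant, and it obeys two local rules. First, $y_j(kg)=ky_j(g)$ for $k$ in a finite generating set of $\Gamma_j$. Second, exactly one of $y_0(g)=v_1$ and $y_1(g)=v_0$ holds. Conversely, if $y$ obeys these rules, then $o(g^{-1}v_j)=g^{-1}y_j(g)$ is well defined by the first and determines an end by the second. So the action is conjugate to a subshift of finite type, and Theorem 5.1 applies.

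The $SL_2(\Z_p)$-invariant probability measure on $\mathbb P^1(\mathbb Q_p)$ is quasi-invariant under $\Gamma$. In the resulting representation of $C^*(L)$ on $L^2$, the constants are fixed by $SL_2(\Z)$. So the average of a finite symmetric generating set of $SL_2(\Z)$ has full norm $1$. Its reduced norm is less than $1$ by Kesten's theorem. $\Box$

\bigskip

\S 6. NON-AMENABLE GROUPS AS FIBERS

\bigskip

Example 2.5 suggests that amenability might still be necessary when the fiber is a group. We show that it is not. The reason is that conjugacy relations can force a whole subgroup to act freely on a pseudo-orbit.

\itm{6.1 Proposition} Let $N$ be a normal subgroup of $\Gamma$ with $\Gamma/N$ amenable. Suppose that each finitely generated subgroup $A\subset N$ lies in a finitely presented subgroup $P\subset\Gamma$ such that $A$ meets only finitely many conjugacy classes of $P$. Then $\Gamma$ has spectral shadowing.

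{\em Proof}. Take a pseudo-orbit and $f\in\C A$, and apply Lemma 2.4 to $P$ with $B_w=\{w\}$. For $w\ne1$, the set $[B_w]_i$ misses the diagonal, so eventually $w$ and all its conjugates in $P$ act without fixed points. Hence $A$ eventually acts freely on $\Om_i'$, and $\|f\circ c_i\|\le\|f\|_r$.

Let $\sigma$ be a unitary representation of $\Gamma$ which realizes the seminorm of Proposition 2.3. We have shown that $\sigma|_N$ is weakly contained in $\lambda_N$. Since $\Gamma/N$ is amenable,
\[\sigma\prec\sigma\otimes\lambda_{\Gamma/N}\cong\operatorname{Ind}_N^\Gamma(\sigma|_N)\prec\lambda_\Gamma.\quad\Box\]

Let $\mathcal C$ be the class of torsion-free groups, with a given finite or countable list of generators, in which the {\em power problem} is solvable: one can decide, for words $u$ and $v$, whether $v\in\langle u\rangle$. Such groups have solvable word problem. The class contains free groups. It is closed under finite direct products, because the exponent is unique when $u\ne1$.

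It is also closed under amalgams and HNN extensions along computably identified subgroups with decidable membership, and we may allow a uniformly computable sequence of stable letters. Indeed, these groups are torsion-free and reduced forms can be computed in them (see \cite[IV.2]{LS}). After conjugating $u$ and $v$, we may assume that $u$ is cyclically reduced. If $u$ lies in a vertex group, we test whether $v$ does and solve the problem there. Otherwise the length of $u^k$ is $|k|$ times that of $u$, which bounds $k$.

The next lemma is close to a theorem of Olshanskii and Sapir \cite{OS}. We include a proof because we need a torsion-free group. It combines Mihailova's fiber product with Higman's rope trick (see \cite[IV.4, IV.7]{LS}).

\itm{6.2 Lemma} Every nontrivial finitely generated group $A\in\mathcal C$ embeds in a finitely presented group $P\in\mathcal C$ in which all nontrivial elements of $A$ are conjugate.

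{\em Proof}. Enumerate $A\setminus\{1\}$ computably as $a_i$, $i\in\Z$, and put
\[A'=\langle A,\ t_i\ (i\in\Z)\mid t_ia_it_i^{-1}=a_0\rangle\in\mathcal C.\]
The $t_i$ freely generate a retract of $A'$, so membership in it is decidable. Amalgamate $A'$ with the free group on $x,y$ by setting $t_i=y^ixy^{-i}$. The resulting group $B$ is in $\mathcal C$ and is generated by $A,x,y$. It remains to embed $B$ in a finitely presented member of $\mathcal C$.

By \cite[Theorem 1.1]{BORS}, a finitely generated group with solvable word problem embeds without distortion in a finitely presented group with solvable word problem. Let $R=F'/N'$ be such a group for $B$, with $F'$ free of finite rank. Since there is no distortion, membership in $B$ is decidable in $R$. We may assume that a free factor $F$ of $F'$ maps onto $B$, with kernel $N=F\cap N'$. The subgroup
\[M=\{(u,v)\in F'\times F'\mid uv^{-1}\in N'\}\]
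has decidable membership. It is finitely generated, by the diagonal and the pairs $(u,1)$ with $u$ a defining relator of $R$. So the amalgam $Q=S_1*_MS_2$ of two copies of $F'\times F'$ is finitely presented and lies in $\mathcal C$.

For $f\in F$, let $f_j$ be the copy of $(f,1)$ in $S_j$. Put $F_j=\{f_j\mid f\in F\}$ and $D=\langle F_1,F_2\rangle$. Since $F_j\cap M=N\times1$, we have $D=F_1*_NF_2$, and reduced words of $D$ are reduced in $Q$.

Membership in $D$ is decidable, by induction on the length of a reduced word $w=s_1\cdots s_k$. For $k\le1$, use $D\cap S_j=F_j$. If $k\geq2$ and $s_1=(u,v)\in S_j$, then $w\in D$ forces $s_1\in F_jM$. This says that the image of $uv^{-1}$ in $R$ lies in $B$, which can be tested. If it does, find $f\in F$ with $f_j^{-1}s_1\in M$ and pass to the shorter word $f_j^{-1}w$.

Let $\phi:D\to B$ be the quotient map on $F_1$ and trivial on $F_2$. Let $P$ be the HNN extension of $Q\times B$ with relations $z(d,1)z^{-1}=(d,\phi(d))$ for $d\in D$. Then $B\subset P$ and $P\in\mathcal C$. To present $P$ finitely, take $Q\times F$ and a letter $z$, with the relations
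\[zf_1z^{-1}=f_1f,\qquad zf_2z^{-1}=f_2\]
for $f$ in a basis of $F$. These relations then hold for all $f\in F$. For $f\in N$ we have $f_1=f_2$ in $Q$, so they imply $f=1$. Hence they present $P$. $\Box$

\itm{6.3 Theorem} Every finitely generated torsion-free group with solvable power problem embeds in a two-generator group with spectral shadowing. In particular, some two-generator group containing $\F_2$ has spectral shadowing.

{\em Proof}. Let $A_0$ be the given group, which we may assume nontrivial. Lemma 6.2 gives finitely presented groups $A_1\subset A_2\subset\cdots$ containing $A_0$ such that $A_n\setminus\{1\}$ lies in one conjugacy class of $A_{n+1}$. Their union $U$ is perfect, since each element is conjugate to its square. Put $N=\bigoplus_{\Z}U$. A finitely generated subgroup of $N$ lies in a finite product $A_n^k$, and so meets at most $2^k$ conjugacy classes of the finitely presented group $A_{n+1}^k$.

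We finish with the wreath product device of B.~H.~Neumann, H.~Neumann and P.~Hall. Enumerate $U$ as $u_1,u_2,\dots$. Define $\beta\in U^{\Z}$ by $\beta(2^j)=u_j$, and $\beta=1$ elsewhere. Let $\Gamma\subset U^{\Z}\rtimes\Z$ be generated by $\beta$ and the shift. The supports of two different translates of $\beta$ share at most one point, so their commutator lies in $N$. Among these commutators are all the elements $[u_i,u_j]$, placed at any single coordinate. Since $U$ is perfect, $N\subset\Gamma$. The subgroup $N$ is normal and $\Gamma/N$ is metabelian, so Proposition 6.1 applies. $\Box$

\end{document}
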